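\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Orbiting horizons and the vacuum: Quantum particle creation in the binary black hole inspiral through 1.5 post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the spontaneous creation of massless, minimally coupled scalar particles by two nonspinning black holes in a slow inspiral. Existing calculations keep only the pairs whose two members both reach infinity, and give $dE/dt\propto\mathcal M^{10/3}\omega_{gw}^{16/3}$. We show that this is not the leading term. Pairs with one member absorbed by a horizon radiate more, by a factor of order $v^{-2}$, where $v$ is the orbital velocity, so that $dE/dt\propto\omega_{gw}^{14/3}$. We compute the Bogoliubov coefficients of both channels and obtain the spectrum, the particle rate and the power through relative order $v^3$, with every coefficient in closed form. This includes the complete coefficient of $\mathcal M^{10/3}\omega_{gw}^{16/3}$ and a gravitational tail term. We also find that describing the binary by its mass density alone underestimates the weak-field pair rate by a factor of $8$ for scalars and $67/4$ for photons. The leading power is given for any eccentricity. The emission stays far below the Hawking luminosity throughout the inspiral.
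\end{abstract}

\section{Introduction}

A quantum field on a time-dependent spacetime has no preferred vacuum. A mode of positive frequency at late times generally contains negative frequencies at early times, and the norm of that part counts created particles \cite{Birrell}. Cosmological particle creation \cite{Parker} and the Hawking effect \cite{Hawking} are the standard examples. Time dependence alone is not enough, since a plane gravitational wave creates nothing \cite{Gibbons}. An orbiting binary is the simplest astrophysical system in which to ask how large the effect is.

Three earlier works address this question. Bialynicki-Birula and Bialynicka-Birula \cite{BB} estimated the photon pair emission of a double star from its Newtonian potential. Rahvar \cite{Rahvar} studied a massless scalar field around a black hole binary of chirp mass $\mathcal M$, and proposed
\begin{equation}
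\frac{dE}{dt}=\mathcal N\,\hbar\left(\frac{G\mathcal M}{c^3}\right)^{10/3}\omega_{gw}^{16/3},
\label{old}
\end{equation}
with $\mathcal N$ undetermined and assumed to be of order one. Franchino-Vi\~nas, Varacalli and Zanusso \cite{FVZ} extended the covariant weak-field pair formula \cite{Frieman,Dobado} to fields with spin, and applied it to binary stars described by $T^{00}$. In all three works both members of a pair escape to infinity.

Black holes also absorb, and a rotating absorber amplifies waves and emits spontaneously \cite{Zeldovich,Starobinsky,Unruh74,BS}. Wong \cite{Wong} showed that orbital motion has the first of these effects. He computed the classical amplification of a scalar wave by a black hole binary, at leading order in the velocity and with propagation in flat space.

In this work we treat pair creation in the exterior field and at the horizons together. For a quasicircular orbit with total mass $M$, symmetric mass ratio $\nu$ and $v=(GM\omega_{gw}/2c^3)^{1/3}$, the power of the spontaneously created particles at infinity is
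\begin{equation}
\boxed{\;\frac{dE}{dt}=\frac{4}{45\pi}\frac{\hbar c^6}{G^2M^2}\,\nu^2v^{14}
\left[1+\left(\frac{1153}{280}-\frac{73}{12}\nu\right)v^2+\frac{10\pi}{7}v^3+O(v^4)\right].\;}
\label{main}
\end{equation}
The scaling (\ref{old}) is that of the second term. The first term, which the earlier calculations miss, is the quantum counterpart of Wong's effect. It can also be obtained from his amplification factor through the usual relation between superradiance and spontaneous emission, and we use this as a check. The $v^2$ and $v^3$ terms do not follow from his result. They require the gravitational pair amplitude with a conserved source and the propagation of the field in the curved metric. To our knowledge they are new, as are the photon coefficient and the eccentric-orbit formula below.

We set $G=c=\hbar=1$ and use the signature $(-+++)$. The method is that of matched asymptotic expansions, as in post-Newtonian (PN) theory. Orders in $v$ are counted at fixed mass ratio, and error terms may contain logarithms. Section~\ref{metric} describes the metric, and Section~\ref{qft} separates the two channels. Their Bogoliubov coefficients are derived in Sections~\ref{inf} and \ref{hor}. Section~\ref{flux} gives the fluxes and compares them with Hawking radiation, and Section~\ref{conc} concludes.

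\section{The Metric of the Binary in Three Zones}
\label{metric}

The holes have masses $M_a$ and horizon areas $A_a=16\pi M_a^2$, with $a=1,2$. We write $\mu=M_1M_2/M=\nu M$ and $\mathcal M=\nu^{3/5}M$. The orbital frequency is $\Omega=\omega_{gw}/2$, so $M\Omega=v^3$. Since $\dot\Omega/\Omega^2=O(v^5)$, we may hold $\Omega$ fixed. The metric is then invariant under the helical flow $\partial_t+\Omega\partial_\varphi$.

We use harmonic coordinates in the center-of-mass frame, in which
\begin{equation}
\sqrt{-g}\,g^{\mu\nu}=\eta^{\mu\nu}-\bar h^{\mu\nu},\qquad
\partial_\mu\bar h^{\mu\nu}=0,\qquad
\Box\bar h^{\mu\nu}=-16\pi\tau^{\mu\nu}.
\label{einstein}
\end{equation}
Here $\Box$ is the flat wave operator. The source $\tau^{\mu\nu}$ includes the gravitational stresses and obeys $\partial_\mu\tau^{\mu\nu}=0$. The holes follow circles $\mathbf y_a(t)$ of radii $r_a$ and separation $b$, with \cite{Blanchet}
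\begin{equation}
b=\frac{M}{v^2}\left[1-\left(1-\frac\nu3\right)v^2+O(v^4)\right],\qquad
M_ar_a=\mu b\,[1+O(v^4)].
\label{orbit}
\end{equation}
To the same accuracy,
\begin{equation}
A_ar_a^2=16\pi\mu^2b^2,\qquad r_1^2+r_2^2=(1-2\nu)b^2 .
\label{sums}
\end{equation}

We need three standard facts about the metric \cite{Blanchet,TH,TP}.

\emph{Near zone} ($r\ll1/\Omega$, away from the holes). With $U=\sum_aM_a/|\mathbf x-\mathbf y_a|$,
\begin{equation}
\bar h^{00}\simeq4U,\qquad \bar h^{0i}=O(vU),\qquad \bar h^{ij}=O(v^2U,U^2).
\label{near}
\end{equation}

\emph{Wave zone} ($r\gtrsim1/\Omega$). The mass dipole and the total momentum vanish. Hence $\bar h^{\mu\nu}$ consists of the static term $\bar h^{00}=4M/r$ and a remainder of size $Mv^2/r$. At $r\sim1/\Omega$ these are $O(v^3)$ and $O(v^5)$ respectively.

\emph{Body zones.} In nonrotating coordinates $(T,\mathbf X)$ attached to hole $a$, with areal radius $R\ll b$, the metric is Schwarzschild up to a tidal term of relative size $MR^2/b^3$. On the worldline $dT/dt=z_a=1+O(v^2)$, which is constant for a circular orbit. In the overlap with the near zone,
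\begin{equation}
t=T/z_a+\dot{\mathbf y}_a\cdot\mathbf X+\dots,\qquad
\mathbf x=\mathbf y_a+\mathbf X+O(v^2)\,\mathbf X+O(MX^2/b^2),
\label{map}
\end{equation}
where the $O(v^2)$ term is linear in $\mathbf X$.

\section{Quantum Field Theory in the Binary Spacetime}
\label{qft}

By Eq.~(\ref{einstein}), the field equation $\Box_g\phi=0$ is exactly
\begin{equation}
\Box\phi=\bar h^{\mu\nu}\partial_\mu\partial_\nu\phi .
\label{wave}
\end{equation}
The ``out'' mode $p_{\omega\ell m}$ is the solution that vanishes on the future horizons and has the form
\begin{equation}
p_{\omega\ell m}\to\frac{1}{\sqrt{4\pi\omega}}\frac{e^{-i\omega(t-r_*)}}{r}Y_{\ell m}
\label{out}
\end{equation}
at future null infinity, where $r_*$ is the tortoise radius. Its Klein--Gordon flux is $1/2\pi$.

\subsection{Two Channels of Particle Production}

Traced backward in time, an out mode ends partly at past null infinity $\mathcal I^-$ and partly at the two horizons. A complete ``in'' basis $u_J$ must therefore contain the modes that emerge from the horizons, as it does for a single hole \cite{Unruh74,Unruh76}. For these modes, frequency refers to the time $T$ of the hole concerned.

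Write $p_K=\sum_J(\alpha_{KJ}u_J+\beta_{KJ}u_J^*)$. Let the modes from $\mathcal I^-$ be empty. Let the horizon modes, $J\in H$, have occupation numbers $n_J$ and no phase correlations. Then
\begin{equation}
\langle N_K\rangle=\sum_{J\in\mathcal I^-}|\beta_{KJ}|^2+\sum_{J\in H}|\beta_{KJ}|^2
+\sum_{J\in H}n_J\left(|\beta_{KJ}|^2+|\alpha_{KJ}|^2\right).
\label{number}
\end{equation}
The first two sums do not depend on the $n_J$. Together they form the spontaneous production $\sum_J|\beta_{KJ}|^2$, which is the quantity considered in Ref.~\cite{Rahvar}, now summed over a complete basis. We call them the \emph{infinity channel} and the \emph{horizon channel}. The last sum is nonnegative. It contains the Hawking radiation, and we return to it in Section~\ref{hawking}.

To obtain a rate, we use wave packets of width $\Delta\omega$, of which there is one per time $2\pi/\Delta\omega$. Let $\mathcal F_{\omega\ell m}$ be the magnitude of the Klein--Gordon flux carried by the negative-frequency part of $p_{\omega\ell m}$ in a given channel. Each packet then has $\sum_J|\beta|^2=2\pi\mathcal F$, so
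\begin{equation}
\frac{d\dot N}{d\omega}=\sum_{\ell m}\mathcal F_{\omega\ell m}.
\label{rate}
\end{equation}

\section{The Infinity Channel as a Volume Integral}
\label{inf}

For this channel we use plane waves with $k=\omega(1,\mathbf n)$ and measure $d\tilde k=d^3k/[(2\pi)^32\omega]$, so that $N_\infty=\int d\tilde k\,d\tilde k'\,|\beta(k,k')|^2$. We apply Green's identity to the out mode $p_k$ and the free wave $e^{ik'\cdot x}$. The future boundary term vanishes because both have positive frequency there, and the past boundary term is $\beta$. Thus, up to a phase,
\begin{equation}
\beta(k,k')=\int d^4x\;e^{ik'\cdot x}\,\bar h^{\mu\nu}\partial_\mu\partial_\nu p_k .
\end{equation}
In the Born approximation $p_k=e^{ik\cdot x}$. Set $q=k+k'$ and $W=\omega+\omega'$, and denote Fourier transforms by a tilde. Equation~(\ref{einstein}) gives
\begin{equation}
|\beta|=\frac{16\pi}{|q^2|}\left|k_\mu k_\nu\tilde\tau^{\mu\nu}(q)\right|,\qquad
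q^2=-\omega\omega'|\mathbf n-\mathbf n'|^2 .
\label{born}
\end{equation}
The momentum $q$ is timelike except for collinear pairs, so the free gravitational wave is not by itself the source of the pairs.\footnote{Reference~\cite{Rahvar} uses only the radiation-zone strain. Its angular integral contains $e^{ij}\hat r_i\hat r_j$, which is zero for a transverse polarization tensor, so $\mathcal N$ cannot be obtained by evaluating that integral.}

Because $q_\mu\tilde\tau^{\mu\nu}=0$, we can replace $k$ by $w=k-(\omega/W)q$. This vector has $w^0=0$ and $\mathbf w=(\omega\omega'/W)(\mathbf n-\mathbf n')$. The factor $|\mathbf n-\mathbf n'|^2$ then cancels, leaving
\begin{equation}
|\beta|=16\pi\frac{\omega\omega'}{W^2}\left|\hat w_i\hat w_j\tilde\tau^{ij}(q)\right| .
\end{equation}
Conservation also implies $\int\tau^{ij}d^3x=\frac12\ddot I_{ij}$, where $I_{ij}=\sum_aM_ay_a^iy_a^j$ at Newtonian order. Since $|\mathbf q|b\le Wb=O(v)$, the leading term of the multipole expansion is
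\begin{equation}
|\beta(k,k')|=8\pi\,\omega\omega'\left|\hat w_i\hat w_j\tilde I_{ij}(\omega+\omega')\right| .
\label{betainf}
\end{equation}

The time-dependent coupling behind Eq.~(\ref{betainf}) has size $\Omega^2I_{ij}\sim Mv^2$. There are three kinds of correction.
\begin{itemize}
\item The next multipole is of relative order $v$. It is odd under $(\mathbf n,\mathbf n')\to(-\mathbf n,-\mathbf n')$, so its interference with (\ref{betainf}) integrates to zero. Further multipoles and PN corrections to $\tau^{ij}$ are of relative order $v^2$.
\item The metric distorts $p_k$ by $O(U\Omega^2b^2)=O(v^4)$ at $r\sim b$, and by $O(M\Omega)=O(v^3)$ in the wave zone. The static long-range field also deflects the waves, but it does not change their frequencies.
\item Each hole responds to the wave with an induced monopole of size $A_a\dot p$, as Eq.~(\ref{psi}) below shows. The time-dependent part of this coupling is $O(A_a\Omega v)=O(Mv^4)$. There is no monopole proportional to $p$ itself, because a constant solves the field equation exactly. Induced dipoles contribute at most $O(M^3\Omega^2)=O(Mv^6)$.
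\end{itemize}
The angle-integrated rate is therefore accurate up to a relative $O(v^2)$.

For independent isotropic $\mathbf n$ and $\mathbf n'$, the unit vector $\hat{\mathbf w}$ is isotropic. The average of $|\hat w_i\hat w_jS_{ij}|^2$ is $(2S^*_{ij}S_{ij}+|S_{kk}|^2)/15$ for any symmetric $S_{ij}$. With $d\tilde k\to\omega\,d\omega/4\pi^2$ we find
\begin{equation}
\frac{d^2N_\infty}{d\omega\,d\omega'}=\frac{4\,\omega^3\omega'^3}{15\pi^2}
\left(2\tilde I^*_{ij}\tilde I_{ij}+|\tilde I_{kk}|^2\right).
\label{d2N}
\end{equation}
Using $\int_0^W\omega^4(W-\omega)^3d\omega=W^8/280$ and Parseval's theorem, the mean power is
\begin{equation}
P_\infty=\frac{1}{1050\pi}\left\langle2I^{(4)}_{ij}I^{(4)}_{ij}+\big(I^{(4)}_{kk}\big)^2\right\rangle ,
\end{equation}
where the superscript counts time derivatives. On a circular orbit the trace is constant. The oscillating part of $I_{ij}$ has frequency $2\Omega$ and squared norm $\mu^2b^4/2$. Hence, for $0<\omega<2\Omega$,
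\begin{equation}
\frac{d\dot N_\infty}{d\omega}=\frac{4\mu^2b^4}{15\pi}\,\omega^3(2\Omega-\omega)^3,\qquad
P_\infty=\frac{128}{525\pi}\,\mu^2b^4\Omega^8=\frac{2^{5/3}}{525\pi}\,\mathcal M^{10/3}\omega_{gw}^{16/3}.
\label{Pinf}
\end{equation}
This channel has the scaling (\ref{old}), with coefficient $1.92\times10^{-3}$.

\subsection{Comparison with the S-Matrix Formalism}

Equation~(\ref{born}) is also the first-order amplitude for $|0\rangle\to|k,k'\rangle$ from the interaction $\frac12\bar h^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. In the rest frame of $q$ it equals $4\pi|n_in_j\tilde\tau^{ij}|$, and the two-body phase space is $1/8\pi$. This reproduces the known covariant formula \cite{Frieman,Dobado,FVZ}, written here for particles rather than pairs:
\begin{equation}
N_\infty=\frac{2\pi}{15}\int_{q^0>|\mathbf q|}\frac{d^4q}{(2\pi)^4}
\left(2\tilde\tau^*_{\mu\nu}\tilde\tau^{\mu\nu}+|\tilde\tau^\mu{}_\mu|^2\right).
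\label{cov}
\end{equation}

For the circular binary, $\tilde\tau^{ij}=S_{ij}=-\frac12W^2\tilde I_{ij}$ is traceless. Conservation gives $\tilde\tau^{0i}=S_{ij}c_j$ and $\tilde\tau^{00}=S_{ij}c_ic_j$, where $\mathbf c=\mathbf q/W$ ranges over the unit ball. In units of $S^*_{ij}S_{ij}$, the averages over the ball are
\begin{equation}
\overline{|\tilde\tau^{00}|^2}=\overline{|\tilde\tau^\mu{}_\mu|^2}=\frac2{35},\qquad
\overline{|\tilde\tau^{0i}|^2}=\frac15,\qquad
\overline{\tilde\tau^*_{\mu\nu}\tilde\tau^{\mu\nu}}=\frac2{35}-\frac25+1=\frac{23}{35}.
\label{avg}
\end{equation}
The bracket in (\ref{cov}) averages to $48/35$. This gives $N_\infty=(2/525\pi^2)\int_0^\infty W^7\tilde I^*_{ij}\tilde I_{ij}\,dW$, which agrees with the integral of (\ref{d2N}).

Equation~(\ref{avg}) shows that all components of the source contribute at the same order. The component $\tau^{00}$ is the largest in position space, but its monopole and dipole do not vary in time. Keeping only $T^{00}$ in the covariant formula, as in the binary model of Ref.~\cite{FVZ}, replaces $48/35$ by $6/35$. The result is then too small by a factor of $8$.

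The same averages give the weak-field rate for photons. In the rest frame of $q$, the two-photon matrix element of the Maxwell stress vanishes for equal helicities. For each of the two opposite-helicity states it is $|q^2|\epsilon^i\epsilon^j$ up to a phase, where $\epsilon$ is a circular polarization vector. Thus $|\beta|=8\pi|\epsilon_i\epsilon_j\tilde\tau^{ij}|$. The angular average of $|\epsilon_i\epsilon_j\tilde\tau^{ij}|^2$ is one fifth of the squared traceless part of $\tilde\tau^{ij}$. The bracket in (\ref{cov}) is therefore replaced by $24(\tilde\tau^*_{\mu\nu}\tilde\tau^{\mu\nu}-\frac13|\tilde\tau^\mu{}_\mu|^2)$, whose average is $536/35$. We obtain
\begin{equation}
P^{\gamma}_\infty=\frac{67}{6}P_\infty=\frac{4288}{1575\pi}\,\mathcal M^{10/3}\Omega^{16/3}.
\label{photon}
\end{equation}
With $T^{00}$ alone the average would be $32/35$, which is too small by a factor of $67/4$.

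\section{Bogoliubov Coefficients from the Orbiting Horizons}
\label{hor}

We now follow $p_{\omega\ell m}$ back to the horizons. By helical symmetry, its spherical average around hole $a$ depends on time only through
\begin{equation}
e^{-i(\omega-m\Omega)t}=e^{-i\sigma T},\qquad \sigma=(\omega-m\Omega)/z_a .
\label{sigma}
\end{equation}
This local $s$-wave has negative frequency precisely when $\omega<m\Omega$. Only modes with $\ell\ge m\ge1$ can therefore contribute through it, and we may take $\omega,|\sigma|=O(\Omega)$. Higher harmonics are suppressed by powers of $v$.

\subsection{The Body Zones}

Write the $s$-wave as $C_ae^{-i\sigma T}\psi(R)$, and let $\xi=2M_a\ln(1-2M_a/R)$. The Schwarzschild radial equation becomes
\begin{equation}
\frac{d^2\psi}{d\xi^2}+\sigma^2\psi=-\sigma^2V\psi,\qquad V=\left(\frac{R}{2M_a}\right)^4-1\ge0 .
\end{equation}
The out mode has no part entering the future horizon, so $\psi\to e^{i\sigma\xi}$ as $\xi\to-\infty$. Hence
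\begin{equation}
\psi(\xi)=e^{i\sigma\xi}-\sigma\int_{-\infty}^{\xi}\sin[\sigma(\xi-\xi')]\,V(\xi')\psi(\xi')\,d\xi' .
\end{equation}
Iterating with $|\sin s|\le|s|$ gives $|\psi-e^{i\sigma\xi}|\le e^{\sigma^2K}-1$. Here $K=\int_{-\infty}^\xi(\xi-\xi')V(\xi')d\xi'$, which approaches $R^2/6$ for $R\gg M_a$. For $M_a\ll R\ll1/|\sigma|$ we therefore have
\begin{equation}
\psi=1-\frac{4i\sigma M_a^2}{R}\left[1+O\!\left(\frac{M_a}R\right)\right]+O(\sigma^2R^2).
\label{psi}
\end{equation}
We will match at the radius $R=vb$, which satisfies $M_a\ll R\ll b$. There $\sigma M_a^2/R$, $\sigma^2R^2$ and the tidal term $MR^2/b^3$ are all $O(v^4)$. So $C_a$ is the amplitude of the spherical average of the mode at this radius, up to a relative $O(v^4)$.

The Klein--Gordon flux at the horizon has magnitude $2|\sigma|A_a|C_a|^2$ per unit $T$. On converting to the time $t$, the redshift cancels against the one in (\ref{sigma}):
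\begin{equation}
\mathcal F_{\omega\ell m}=2(m\Omega-\omega)\sum_aA_a|C_a|^2,\qquad 0<\omega<m\Omega .
\label{F}
\end{equation}

\subsection{The Wave Zone and the Near Zone}

Keeping only the static term of $\bar h^{\mu\nu}$, Eq.~(\ref{wave}) is the Coulomb problem $[\nabla^2+\omega^2(1+4M/r)]p=0$. Up to a phase, its regular solution with the normalization (\ref{out}) is
\begin{equation}
p=\sqrt{\frac\omega\pi}\;\frac{F_\ell(-2M\omega,\omega r)}{\omega r}\,Y_{\ell m}\,e^{-i\omega t}.
\end{equation}
For $\omega r\ll1$, the series for the Coulomb function $F_\ell$ \cite{AS} gives
\begin{equation}
p=\sqrt{\frac\omega\pi}\,(1+\pi M\omega)\,j_\ell(\omega r)\,Y_{\ell m}\,e^{-i\omega t}
\left[1+O(M\omega^2r)+O(M^2\omega^2)\right].
\label{pnear}
\end{equation}
The factor $1+\pi M\omega$ is the Sommerfeld enhancement, familiar as the leading tail correction in gravitational-wave emission and in absorption by a single hole \cite{Blanchet,Saketh}. It contains the total mass and the frequency at infinity.

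We now show that the rest of the metric does not affect (\ref{pnear}) at the order we need. Rescale the mode so that it is $O(1)$ in the wave zone. For $\ell\ge1$ and $r\sim b$ we then have $p=O(v)$, $\partial_ip=O(\Omega)$ and $\partial_i\partial_jp=O(\Omega^2)$. We claim that every omitted term changes $p$ by at most $O(v^5)$.

First, the wave-zone remainder of $\bar h^{\mu\nu}$ is $O(v^5)$ at $r\sim1/\Omega$. Its oscillating part has no cumulative effect at larger $r$. Against an ingoing wave the integrand oscillates. Against an outgoing wave with null vector $k$, the leading term $\bar h^{\mu\nu}k_\mu k_\nu$ vanishes by the gauge condition.

Second, in the near zone Eq.~(\ref{near}) shows that the three sources in (\ref{wave}) have sizes
\begin{equation}
\bar h^{00}\partial_t^2p=O(vU\Omega^2),\qquad
\bar h^{0i}\partial_t\partial_ip=O(vU\Omega^2),\qquad
\bar h^{ij}\partial_i\partial_jp=O(v^2U\Omega^2,U^2\Omega^2).
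\end{equation}
They are integrable at the holes. Inverting the Laplacian at $r\sim b$ multiplies them by $b^2$, which gives $\delta p=O(vU\Omega^2b^2)=O(v^5)$. The part of $\delta p$ that grows with $r$ joins the $O(M\omega^2r)$ term of (\ref{pnear}). There is no 1PN distortion of the mode, because harmonic coordinates are themselves exact solutions of the wave equation.

Third, the $1/R$ term in (\ref{psi}) is the wave scattered by one hole. At the position of the other hole it is $O(v^5)\,C_a$.

\subsection{Matching}

We insert the map (\ref{map}) into (\ref{pnear}) and average over the sphere $R=vb$. Terms linear in $\mathbf X$ average to zero. The quadratic terms that survive are of the types
\begin{equation}
R^2\nabla^2p,\qquad R^2v\,\partial_t\partial_ip,\qquad R^2\frac{M}{b^2}\,\partial_ip,
\end{equation}
or smaller, and each of these is $O(v^5)$. So $C_a$ is the value of (\ref{pnear}) on the worldline. Restoring the normalization,
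\begin{equation}
|C_a|^2=\frac\omega\pi\,(1+2\pi M\omega)\,\big|Y_{\ell m}(\tfrac\pi2,0)\big|^2j_\ell^2(\omega r_a),
\label{C}
\end{equation}
with an error that is $O(v^4)$ relative to the dipole term $\ell=m=1$.

It remains to bound the local partial waves with $L\ge1$. Their transmission probability is $O((M_a\sigma)^{2L+2})$ \cite{Starobinsky,Page}, so their horizon flux is $O(|\sigma|M_a^{2L+2}|\partial^Lp|^2)$. For any out mode, including $\ell=0$, the gradient is at most $O(\Omega)$ in the rescaled units. Relative to the dipole term of (\ref{F}), this flux is at most $O(M^2\Omega^2/v^2)=O(v^4)$, whatever the sign of the frequency.

Combining (\ref{rate}), (\ref{F}) and (\ref{C}), the spectrum of the horizon channel is
\begin{equation}
\frac{d\dot N_H}{d\omega}=\frac{2\omega}{\pi}(1+2\pi M\omega)\sum_aA_a\sum_{\ell}\sum_{m>\omega/\Omega}
(m\Omega-\omega)\big|Y_{\ell m}(\tfrac\pi2,0)\big|^2j_\ell^2(\omega r_a),
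\label{specH}
\end{equation}
up to a relative $O(v^4)$ in the integrated flux. If we drop the tail factor and keep only the first term of $j_\ell$, each $(\ell,m)$ term equals $Z/2\pi$, where $Z$ is the amplification factor in Eq.~(13) of Ref.~\cite{Wong}. This is the expected relation between spontaneous emission and superradiance.

\section{Particle Number and Energy Flux at Infinity}
\label{flux}

Only $(\ell,m)=(1,1)$ and $(2,2)$ contribute through relative order $v^3$. The mode $(2,1)$ vanishes in the orbital plane, and $\ell\ge3$ starts at relative order $v^4$. In the orbital plane $|Y_{11}|^2=3/8\pi$ and $|Y_{22}|^2=15/32\pi$. Also $j_1^2(s)=\frac{s^2}9(1-\frac{s^2}5+\dots)$ and $j_2^2(s)=\frac{s^4}{225}+\dots$. With Eq.~(\ref{sums}) we find
\begin{align}
\frac{d\dot N_{11}}{d\omega}&=\frac{8\mu^2b^2}{3\pi}\,\omega^3(\Omega-\omega)
\left[1-\frac{1-2\nu}{10}\,\omega^2b^2+2\pi M\omega\right],&&0<\omega<\Omega,
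\label{s11}\\
\frac{d\dot N_{22}}{d\omega}&=\frac{(1-2\nu)\mu^2b^4}{15\pi}\,\omega^5(2\Omega-\omega),&&0<\omega<2\Omega .
\label{s22}
\end{align}
The full spontaneous spectrum is the sum of (\ref{s11}), (\ref{s22}) and (\ref{Pinf}). Its dominant part ends at half the gravitational-wave frequency.

We multiply by $\omega$ and use $\int_0^W\omega^n(W-\omega)d\omega=W^{n+2}/[(n+1)(n+2)]$. In terms of $P_0=4\mu^2b^2\Omega^6/45\pi$, the three contributions are
\begin{equation}
\frac{P_{11}}{P_0}=1-\frac{3}{56}(1-2\nu)v^2+\frac{10\pi}{7}v^3,\qquad
\frac{P_{22}}{P_0}=\frac{24}{7}(1-2\nu)v^2,\qquad
\frac{P_\infty}{P_0}=\frac{96}{35}v^2 .
\label{three}
\end{equation}
The relative $O(v^2)$ error in $P_\infty$ enters here only at $O(v^4)$. Equation~(\ref{orbit}) gives
\begin{equation}
P_0=\frac{4}{45\pi}\frac{\nu^2v^{14}}{M^2}\left[1-\left(2-\frac{2\nu}3\right)v^2+O(v^4)\right].
\end{equation}
The total coefficient of $v^2$ is therefore
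\begin{equation}
-2+\frac{2\nu}{3}+\frac{27}{8}(1-2\nu)+\frac{96}{35}=\frac{1153}{280}-\frac{73}{12}\nu ,
\end{equation}
which establishes Eq.~(\ref{main}). The same integrals without the factor $\omega$ give the particle rate,
\begin{equation}
\dot N=\frac{2}{15\pi}\frac{\nu^2v^{11}}{M}
\left[1+\left(\frac{137}{105}-\frac{16}{7}\nu\right)v^2+\frac{4\pi}{3}v^3+O(v^4)\right].
\label{Ndot}
\end{equation}

At leading order the horizon channel exceeds the infinity channel by the factor $35/(96v^2)$. This is about $36$ at $v=0.1$ and is still above $2$ at $v^2=1/6$. Since $\nu^2v^{16}/M^2=\mathcal M^{10/3}\Omega^{16/3}$, the complete coefficient of the term (\ref{old}) is
\begin{equation}
\mathcal N=\frac{2^{-10/3}}{45\pi}\left(\frac{1153}{280}-\frac{73}{12}\nu\right).
\end{equation}
It depends on the mass ratio, and equals $1.82\times10^{-3}$ for equal masses. The leading power is
\begin{equation}
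\frac{dE}{dt}\simeq9.4\times10^{-32}\,\nu^2\left(\frac{M}{M_\odot}\right)^{8/3}
\left(\frac{f_{gw}}{100\,\mathrm{Hz}}\right)^{14/3}\mathrm{erg\,s^{-1}} .
\end{equation}
With $\dot v=32\nu v^9/5M$ \cite{Blanchet}, the leading term of (\ref{Ndot}) integrates to $N=\nu v^3/144\pi$. For equal masses this is about $4\times10^{-5}$ particles by the time $v^2=1/6$, independently of $M$.

\subsection{Eccentric Orbits}

The body-zone analysis does not require a circular orbit. For a plane-wave out mode, the $s$-wave at hole $a$ is $e^{ik\cdot y_a(T)}$ up to the tail correction, where $y_a=(t,\mathbf y_a)$. Summing the norm of its negative-frequency part, the energy emitted is
\begin{equation}
E_H=\sum_a\int d\tilde k\,\omega\int_0^\infty\frac{d\sigma}{2\pi}\,2A_a\sigma
\left|\int dT\,e^{-i\sigma T+ik\cdot y_a(T)}\right|^2 .
\label{EH}
\end{equation}
At leading order $T=t$, and only the term $i\mathbf k\cdot\mathbf y_a$ of the exponential contributes. The angular average of the square is then $\omega^2|\tilde{\mathbf y}_a(\omega+\sigma)|^2/3$. Using $\int_0^W\omega^4(W-\omega)d\omega=W^6/30$, we obtain a Larmor-type formula,
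\begin{equation}
P_H=\sum_a\frac{A_a}{360\pi^2}\left\langle|\dddot{\mathbf y}_a|^2\right\rangle
=\frac{4}{45\pi}\left\langle|\dot{\mathbf F}|^2\right\rangle ,
\label{larmor}
\end{equation}
where $\mathbf F$ is the Newtonian force between the holes.

Consider a Kepler ellipse with eccentricity $e$, semi-latus rectum $d$, true anomaly $f$ and mean motion $\Omega$. Set $\chi=1+e\cos f$. Then $|\dot{\mathbf F}|^2=\mu^2M^3d^{-7}\chi^6(\chi^2+4e^2\sin^2f)$, and the time average has the weight $(1-e^2)^{3/2}\chi^{-2}df/2\pi$. The result is
\begin{equation}
P_H=\frac{4}{45\pi}\frac{\nu^2v^{14}}{M^2}\;
\frac{1+\frac{19}{2}e^2+\frac{69}{8}e^4+\frac{9}{16}e^6}{(1-e^2)^{11/2}} .
\label{ecc}
\end{equation}
At fixed $e<1$ this is the total spontaneous power, up to a relative $O(v^2)$.

Equation~(\ref{EH}) also checks the mode sum in (\ref{three}). For a circular orbit, put $s=t-t'$ and $D(s)=s^2-4r_a^2\sin^2(\Omega s/2)$. The $k$ and $\sigma$ integrals give $is/(2\pi^2D^2)$ and $-A_a/(\pi z_a^2s^2)$, with $s\to s-i0$. Their product is odd in $s$, so only the pole at the origin contributes. With $v_a=\Omega r_a$, the power from hole $a$ is
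\begin{equation}
\frac{A_a}{2\pi^2}\,\mathop{\mathrm{Res}}_{s=0}\frac{1}{sD(s)^2}
=\frac{A_a\Omega^4v_a^2}{360\pi^2}\,\frac{1+\frac{11}{4}v_a^2}{(1-v_a^2)^4}.
\end{equation}
The first correction is $\frac{27}4v_a^2$. By (\ref{sums}) its average over the two holes is $\frac{27}{8}(1-2\nu)v^2$, which equals $(\frac{24}{7}-\frac{3}{56})(1-2\nu)v^2$ as required.

\subsection{Comparison with Hawking Radiation}
\label{hawking}

For holes formed by collapse we take the horizon modes to be thermal, with $n=(e^{8\pi M_a|\sigma|}-1)^{-1}$ \cite{Hawking,Unruh76}. The $|\alpha|^2$ term in (\ref{number}) is then the Hawking flux, Doppler shifted by the orbit. The $n|\beta|^2$ term is pair creation stimulated by that flux. Since $M_a|\sigma|=O(v^3)$, at leading order it is obtained by multiplying the contribution of hole $a$ to (\ref{s11}) by $1/[8\pi M_a(\Omega-\omega)]$. This gives $d\dot N/d\omega=\mu b^2\omega^3/6\pi^2$ for $\omega<\Omega$, and
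\begin{equation}
P_{\rm stim}=\frac{1}{30\pi^2}\,\mathcal M^{5/3}\Omega^{11/3}=\frac{\nu v^{11}}{30\pi^2M^2}.
\end{equation}
So in this state the horizon channel dominates the infinity channel by a still larger factor, of order $v^{-5}$.

The scalar Hawking power of one hole is $7.44\times10^{-5}/M_a^2$ \cite{TCH}, so the two holes emit at least $5.9\times10^{-4}/M^2$. Relative to this, the leading spontaneous and stimulated powers are at most about $3v^{14}$ and $1.4v^{11}$. At $v^2=1/6$, where the expansion is only indicative, these ratios are $1\times10^{-5}$ and $7\times10^{-5}$. Neither process overtakes Hawking radiation during the inspiral, in agreement with the qualitative conclusion of Ref.~\cite{Rahvar}.

\section{Conclusion and Discussion}
\label{conc}

We have computed spontaneous scalar particle creation by a nonspinning black hole binary through 1.5PN order. The dominant pairs have one member absorbed by a horizon, and the power scales as $\nu^2M^{8/3}\omega_{gw}^{14/3}$. The horizons win because their dipole does not cancel. The gravitational coupling is proportional to mass, and momentum conservation removes its dipole. Absorption occurs separately at each horizon, so the two dipole contributions add as probabilities. The law $\mathcal M^{10/3}\omega_{gw}^{16/3}$ is the first correction, and it receives contributions from both channels.

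The calculation is an asymptotic expansion for slow orbits and does not cover the merger. For photons we have computed only the infinity channel, Eq.~(\ref{photon}). The electromagnetic field has no $s$-wave, so we expect its horizon channel to be subleading, but we have not derived it. Spin and the 2PN term are natural next steps. The expected number of spontaneously created particles in an entire inspiral is far below one, so this process gives no observable counterpart to the gravitational-wave signal.

\end{document}
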